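\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}

\begin{document}

\title{Arbitrarily Varying Channels with a Noisy Codeword Non-Causally Available at the Jammer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the arbitrarily varying channel whose jammer observes the entire codeword through a memoryless channel, called its view, while the legitimate users share no randomness. Existing capacity results mostly require the view to be worse than the receiver's channel. Using superposition coding and strong soft-covering, we derive a lower bound that holds for every view with full support, however slight its noise. The bound gives the exact capacity of erasure-type channels and of all additive channels whose noise alphabet omits a symbol. In particular, if the jammer erases a fraction $p$ of the bits after seeing them through a binary symmetric channel with crossover probability $q$, the capacity is $1-p$ for every $q\in(0,\frac12]$, although it is at most $(1-2p)^+$ for $q=0$. We also prove that the omitted symbol is necessary. For a jammer that flips bits, the known threshold $q>p$ for attaining $1-h(p)$ cannot be lowered, even with stochastic encoding.
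\end{abstract}

\section{Introduction}

The arbitrarily varying channel (AVC) of Blackwell, Breiman and Thomasian \cite{BBT} is the basic model of communication under jamming. When the legitimate users share no key, its capacity depends on what the jammer knows. The case of an oblivious jammer, which knows nothing about the transmitted codeword, was solved by Csisz\'ar and Narayan \cite{CN}. The case of an omniscient jammer contains Shannon's zero-error problem \cite{Ahlswede} and the rate-distance tradeoff of binary codes, both of which are open. Between them lies the \emph{myopic} jammer, which sees the whole codeword through a discrete memoryless channel (DMC) before it acts. We ask how noisy this view must be for it to become useless.

The myopic model is due to Sarwate \cite{Sarwate}, who found its capacity with shared randomness. The benchmark for the keyless problem was set by Dey, Jaggi and Langberg \cite{DJL}. They showed for several channels that a \emph{sufficiently myopic} jammer, whose view carries less information than the worst channel it can impose on the receiver, is \emph{blind}: it does no more harm than memoryless noise. For example, against a fraction $p$ of bit flips chosen after a view through a binary symmetric channel (BSC) with crossover probability $q\in(p,\frac12]$, the capacity is $1-h(p)$. Subsequent works treat Gaussian channels \cite{ZVJS}, symmetrizability \cite{Budkuley} and views through an erasure channel \cite{Interplay}; see the monograph \cite{Survey}. The capacity outside the sufficiently myopic regime has remained open. To our knowledge it was unknown even for an erasing jammer with a BSC view, and it was not known whether a stochastic encoder can lower the threshold $q>p$ for bit flips.

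This paper settles both questions. We prove a lower bound that applies to every AVC and every view with full support. It states that the list-decoding rate against an omniscient jammer is achievable with unique decoding, provided that the jammer cannot afford to rule out all outputs that are impossible for a given codeword. The bound is tight for erasures over any alphabet and for every additive channel whose noise alphabet is a proper subset of the group. On these channels any amount of noise blinds the jammer. A converse shows that every other additive channel with positive capacity behaves differently, and that the threshold of \cite{DJL} for bit flips is sharp.

Our scheme adapts the wiretap code of Goldfeld, Cuff and Permuter \cite{GCP}. That code has two superimposed layers. The adversary is allowed to decode the inner one, and the secrecy created in the outer one is spent on the inner-layer communication. We likewise hand the inner layer to the adversary, but here it carries the entire message. The outer layer overwrites a small fraction of the symbols. The jammer cannot locate them all, and those that survive tell the receiver which member of a short list is genuine. The analysis uses the strong soft-covering argument of \cite{GCP}, whose doubly-exponential concentration permits a union bound over all responses of the jammer.

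Several other ingredients have precedents. Resolving a list by means of a short secret goes back to Langberg \cite{Langberg}. The closest earlier codes are those of \cite{JumpStart,Interplay}, which add low-weight, message-dependent noise to a codeword. The former defeats an erasing jammer that does not see the current bit at all, and the latter treats erasure views. Message-dependent noise is also used for keyless authentication \cite{Graves,BakshiKosut}, where the receiver may reject instead of decoding (see \cite{BPDK} for recent results). Strong soft-covering was applied in \cite{Wang} to obtain secrecy from an active adversary. Our converse combines the posterior sampling of the babble-and-push attack \cite{Babble} with an Elias-type argument and the reasoning behind area theorems \cite{AKtB}.

Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} presents the model and the lower bound. Section \ref{sec:cases} compares the bound with earlier work and states the capacity results and the converses. Section \ref{sec:proof} proves the lower bound, and Section \ref{sec:summary} concludes.

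\section{Notations and Preliminaries}\label{sec:prelim}

All alphabets are finite, logarithms are to base $2$, and $\exp$ is the natural exponential. We write $[1:n]=\{1,\ldots,n\}$ and $a^+=\max\{a,0\}$. Sequences of length $n$ are in boldface, and $Z^{n\setminus i}$ is $\mb Z$ with its $i$-th entry removed. The set of probability mass functions (PMFs) on $\mc X$ is $\mc P(\mc X)$, and $W^n$ is the memoryless extension of a channel $W$. The Hamming distance is $d_H$, and $\hat I(\mb u;\mb y)$ is the mutual information of the joint type of $(\mb u,\mb y)$. The binary entropy function is $h$, its inverse on $[0,\frac12]$ is $h^{-1}$, and $a*b=a(1-b)+b(1-a)$.

\begin{lemma}[Chernoff Bound]\label{lem:chernoff}
Let $\xi_1,\ldots,\xi_N$ be independent random variables with values in $[0,B]$ and $\EE\xi_r\le\mu$. For every $t>0$,
\begin{equation}
\PP\left(\frac1N\sum_{r=1}^N\xi_r\ge2\mu+t\right)\le\exp\left(-\frac{Nt}{B}\right).
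\end{equation}
\end{lemma}
Indeed, $\exp(a)\le1+2a$ on $[0,1]$, so $\EE\exp(\sum_r\xi_r/B)\le\exp(2N\mu/B)$, and Markov's inequality applies.

\section{Arbitrarily Varying Channels with a Myopic Jammer}\label{sec:main}

\subsection{Problem Setup}

An AVC consists of a channel $W:\mc X\times\mc S\to\mc P(\mc Y)$, a cost function $c:\mc S\to[0,\infty)$ that vanishes at some state $s_0$, and a budget $\Lambda>0$. Taking $c\equiv0$ gives the unconstrained AVC. A sequence $\mb s$ is \emph{admissible} if $\sum_ic(s_i)\le n\Lambda$. The jammer's view is a DMC $T:\mc X\to\mc P(\mc Z)$. We call the view \emph{noisy} if $T(z|x)>0$ for all $x$ and $z$.

\begin{definition}[Code]
An $(n,R)$-code has a message set $\mc M_n$ of size $\lceil2^{nR}\rceil$, a stochastic encoder $f_n:\mc M_n\to\mc P(\mc X^n)$ and a decoder $\phi_n:\mc Y^n\to\mc M_n$.
\end{definition}

The jammer knows the code. A strategy is a kernel $J(\mb s|\mb z)$ supported on admissible sequences. Given the message $m$, the induced PMF is
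\begin{equation}
f_n(\mb x|m)\,T^n(\mb z|\mb x)\,J(\mb s|\mb z)\,W^n(\mb y|\mb x,\mb s).
\end{equation}
Let $P_e(m,J)$ be the probability that $\phi_n(\mb Y)\ne m$ under this PMF.

\begin{definition}[Error Probabilities]
The average and maximal error probabilities of a code are
\begin{equation}
P_{\mathsf{avg}}=\max_J\frac1{|\mc M_n|}\sum_mP_e(m,J),\qquad P_{\max}=\max_m\max_JP_e(m,J).
\end{equation}
\end{definition}

\begin{definition}[Capacity]
The capacity $C(T)$ is the supremum of the rates $R$ for which there are $(n,R)$-codes with $P_{\mathsf{avg}}\to0$. The capacity $C_{\max}(T)$ is defined in the same way using $P_{\max}$.
\end{definition}

\begin{remark}[Knowledge of the Message]
Under $P_{\max}$ the strategy may depend on $m$, so the jammer effectively knows the message. Clearly $C_{\max}(T)\le C(T)$. We prove achievability for $C_{\max}$ and converses for $C$.
\end{remark}

\subsection{Main Result}

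For $x\in\mc X$, let
\begin{equation}
\mc R(x)=\big\{y\in\mc Y\,:\,W(y|x,s)>0\text{ for some }s\in\mc S\big\}
\end{equation}
be the set of outputs that are reachable from $x$.

\begin{definition}[Covering Cost]
A state $s$ \emph{covers} $x$ if $W(\mc R(x)|a,s)=1$ for every $a\in\mc X$. Let $c_0(x)$ be the least cost of a state that covers $x$, with $c_0(x)=\infty$ if there is none. For $P\in\mc P(\mc X)$, set $\Lambda_0(P)=\sum_{x:P(x)>0}P(x)c_0(x)$.
\end{definition}

Thus a state covers $x$ if, whatever is transmitted, its output never proves that the input differed from $x$. Also define
\begin{equation}
I_{\mathsf L}(P)=\min_{K:\ \EE c(S)\le\Lambda}I(X;Y),\label{eq:IL}
\end{equation}
where $K:\mc X\to\mc P(\mc S)$ and $(X,S,Y)\sim P(x)K(s|x)W(y|x,s)$. This is the list-decoding rate against an omniscient jammer \cite{SG}.

\begin{theorem}[Capacity Lower Bound]\label{thm:main}
For every AVC and every noisy view $T$,
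\begin{equation}
C_{\max}(T)\ \ge\ R_{\mathsf A}\triangleq\sup_{P:\ \Lambda_0(P)>\Lambda}I_{\mathsf L}(P),
\end{equation}
where the supremum of the empty set is $0$. At every positive rate below $R_{\mathsf A}$, $P_{\max}$ can be made exponentially small in $n$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. The rate $R_{\mathsf A}$ does not depend on $T$, which affects only the parameters of the outer layer and the error exponent.

\begin{remark}[Interpretation]
Suppose the outer layer overwrites one position in every $b$. A noisy view multiplies the probability of each possible location by a bounded factor, so the jammer learns $O(1)$ bits per overwritten symbol. Whenever such a symbol produces an output that is unreachable from a candidate codeword, the receiver learns its location exactly, which is worth $\log b$ bits. The condition $\Lambda_0(P)>\Lambda$ forces this to happen for a constant fraction of the overwritten symbols. For large $b$ the receiver therefore has the advantage in the outer layer, however far ahead the jammer is in the inner one.
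\end{remark}

\section{Special Cases and Examples}\label{sec:cases}

\subsection{Comparison to the Previous Benchmark}

The random codes of \cite{DJL} operate at a rate $R$ with $I(X;Z)<R<I(X;Y)$ under the worst attack, so that the jammer cannot decode. Consider binary inputs, a fraction $p$ of erasures and a BSC$(q)$ view. The rate $1-p$ calls for a uniform input, and the condition becomes $p<h(q)$. For $q=0.01$ this means $p<0.081$. Theorem \ref{thm:main} lets the jammer decode and, as shown next, yields $1-p$ for all $p<1$. The two results are complementary: for bit flips every state covers every letter, so $R_{\mathsf A}=0$, and we show in Section \ref{sec:necessity} that the condition of \cite{DJL} cannot be relaxed there.

\subsection{Tight Capacity Results}

The upper bounds in Corollaries \ref{cor:erasure} and \ref{cor:additive} use a standard attack. If $Q\in\mc P(\mc S)$ has $\EE_Qc(S)<\Lambda$, an i.i.d.\ $Q$ sequence is admissible with probability tending to $1$. Hence $C(T)$ is at most the capacity of the DMC $\sum_sQ(s)W(y|x,s)$. By mixing $Q$ with $s_0$ and using continuity, the same holds when $\EE_Qc(S)=\Lambda$.

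\subsubsection{Erasure-Type Channels}
For each $s\in\mc S$, let $\psi_s$ be a map on $\mc X$ whose nonempty fibers all have the same size, and let $\varrho(s)=\log|\psi_s(\mc X)|$. The channel is of \emph{erasure type} if $Y=(S,\psi_S(X))$. Examples are symbol erasures and channels in which the jammer selects the linear functions of a packet that get through.

\begin{corollary}[Capacity of Erasure-Type Channels]\label{cor:erasure}
For every erasure-type channel and every noisy view,
\begin{equation}
C(T)=C_{\max}(T)=\min_{Q:\ \EE_Qc(S)\le\Lambda}\EE_Q\varrho(S).\label{eq:erasure}
\end{equation}
In particular, if the jammer may erase a fraction $p\in(0,1)$ of the symbols, the capacity is $(1-p)\log|\mc X|$.
\end{corollary}

\begin{IEEEproof}
I.i.d.\ states give the upper bound. A state covers a letter if and only if $\psi_s$ is constant. If such a state has cost at most $\Lambda$, both sides of \eqref{eq:erasure} vanish. Otherwise $\Lambda_0(P)>\Lambda$ for all $P$. The output confines $X$ to a fiber of size $|\mc X|2^{-\varrho(S)}$, so a uniform input gives $I(X;Y)=\log|\mc X|-H(X|Y)\ge\EE\varrho(S)$ for every $K$.
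\end{IEEEproof}

For binary inputs and a noiseless view, the capacity is at most $(1-2p)^+$, even if the jammer is only causal \cite{BassilySmith}. The capacity under a BSC$(q)$ view is thus discontinuous at $q=0$ for every $p\in(0,1)$.

\subsubsection{Additive Channels}
Let $\mc X=\mc Y=\mc G$ be an abelian group, let $\mc S\subseteq\mc G$, and let $Y=X+S$. I.i.d.\ states show that $C(T)$ never exceeds
\begin{equation}
C_{\mathsf{add}}\triangleq\log|\mc G|-\max_{Q:\ \EE_Qc(S)\le\Lambda}H(Q).\label{eq:Cadd}
\end{equation}

\begin{corollary}[Capacity of Additive Channels]\label{cor:additive}
If $\mc S\ne\mc G$, then $C(T)=C_{\max}(T)=C_{\mathsf{add}}$ for every cost function, every budget and every noisy view.
\end{corollary}

\begin{IEEEproof}
We have $\mc R(x)=x+\mc S\ne\mc G$, while $a+s$ ranges over all of $\mc G$ as $a$ varies. So no state covers any letter, and $\Lambda_0\equiv\infty$. For a uniform input, $I(X;Y)=\log|\mc G|-H(S|Y)\ge C_{\mathsf{add}}$ for every feasible $K$.
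\end{IEEEproof}

For example, take $\mc S=\{0,1\}$ and $c\equiv0$. Over $\mathbb Z_5$ the capacity is $\log\frac52$, whereas the zero-error capacity is $\log\sqrt5$ \cite{Lovasz}. Over $\mathbb Z_3$ the capacity is $\log\frac32$, whereas the zero-error capacity is $0$. In the first example a key could also be sent by wiretap coding over a noiseless sub-channel and then used as in \cite{Langberg}. The second example, like the erasure channel, has no such sub-channel.

\subsubsection{The Noiseless Limit}
For general unconstrained AVCs the bound is asymptotically tight.

\begin{corollary}[Vanishing Noise]\label{cor:limit}
Let $c\equiv0$, and suppose that some letter is covered by no state. If $T_1,T_2,\ldots$ are noisy views with $\mc Z=\mc X$ that converge to the identity channel, then $C(T_\ell)$ and $C_{\max}(T_\ell)$ converge to $\max_PI_{\mathsf L}(P)$.
\end{corollary}

\begin{IEEEproof}
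Every $P$ with full support has $\Lambda_0(P)=\infty$, and $I_{\mathsf L}$ is continuous, so $R_{\mathsf A}=\max_PI_{\mathsf L}(P)$. Conversely, $I(X;Y)$ is concave in $P$ and convex in $K$. By the minimax theorem, some $K^\star$ induces a DMC with capacity $\max_PI_{\mathsf L}(P)$. Applying $K^\star$ to each letter of $\mb Z$ induces a DMC that converges to this one, and the capacity of a DMC is continuous.
\end{IEEEproof}

\subsection{Necessity of an Unreachable Output}\label{sec:necessity}

Corollary \ref{cor:additive} fails for all the remaining additive channels with $C_{\mathsf{add}}>0$.

\begin{theorem}[Full Noise Alphabet]\label{thm:full}
If $\mc S=\mc G$ and $C_{\mathsf{add}}>0$, there are $\eta>0$ and $R_0<C_{\mathsf{add}}$ such that $C(T)\le R_0$ for every view with $\mc Z=\mc G$ and $\min_xT(x|x)\ge1-\eta$.
\end{theorem}

Hence, on an additive channel with $C_{\mathsf{add}}>0$, \emph{every noisy view is blinding if and only if $\mc S\ne\mc G$}. For bit flips we can locate the exact noise level at which the jammer becomes blind.

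\begin{theorem}[Bit Flips]\label{thm:flip}
Let $\mc S=\mc G=\mathbb Z_2$, $c(s)=s$ and $\Lambda=p$, and let $T$ be a BSC$(q)$. If $0\le q<p<\frac12$, then $C(T)<1-h(p)$.
\end{theorem}

By \cite{DJL}, $C(T)=1-h(p)$ when $p<q\le\frac12$, so the threshold is $q=p$. Theorems \ref{thm:full} and \ref{thm:flip} allow arbitrary stochastic encoders. They are proved in Appendices \ref{app:full} and \ref{app:flip}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $P$ with $\Lambda_0(P)>\Lambda$, and fix $R,\delta>0$ with $R+4\delta<I_{\mathsf L}(P)$. Let $P_n$ be types of length $n$ that converge to $P$. Choose a finite $\bar c>0$ such that $c_1(x)\triangleq\min\{c_0(x),\bar c\}$ satisfies $\sum_xP(x)c_1(x)>\Lambda$. Let $w$ be the smallest positive entry of $W$, let $\tau=\min_{x,z}T(z|x)$, and set
\begin{equation}
\alpha=\frac{\sum_xP(x)c_1(x)-\Lambda}{3\bar c},\qquad\lambda=\frac1{\tau^2},\qquad\gamma=\frac{\alpha w}{2\lambda|\mc X|}.
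\end{equation}
Note that $\gamma\in(0,1)$. Next, choose an integer $b$ so large that
\begin{equation}
(b/\lambda)^\gamma\ge16\lambda,\label{eq:b}
\end{equation}
and that changing at most $n/b$ entries of $\mb y$ changes $\hat I(\mb u;\mb y)$ by at most $\delta$, for all $n$, $\mb u$ and $\mb y$. The latter is possible because mutual information is uniformly continuous. None of these constants depends on $n$, which is assumed large throughout. Put
\begin{equation}
k=\lfloor n/b\rfloor,\qquad N=\big\lceil(4\lambda)^k\big\rceil.
\end{equation}

\textbf{Inner Codebook:} For $\mb y\in\mc Y^n$, define the list
\begin{equation}
\mc L(\mb y)=\big\{m\in\mc M_n:\hat I(\mb u(m);\mb y)\ge R+\delta\big\}.
\end{equation}
We fix codewords $\mb u(m)$ of type $P_n$ such that
\begin{equation}
|\mc L(\mb y)|\le n^2+2,\qquad\forall\,\mb y\in\mc Y^n.\label{eq:list}
\end{equation}
To see that they exist, draw them independently and uniformly from the type class. By the method of types \cite[Chapter 2]{CK}, each lies in a given list with probability at most $(n+1)^{|\mc X||\mc Y|+|\mc X|}2^{-n(R+\delta)}\le1/|\mc M_n|$. Lemma \ref{lem:chernoff}, with $B=1$ and $t=n^2/|\mc M_n|$, and the union bound show that \eqref{eq:list} fails with probability at most $|\mc Y|^n\exp(-n^2)<1$.

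\textbf{Outer Codebook:} Split the first $kb$ positions into segments $\mc B_1,\ldots,\mc B_k$ of length $b$. A \emph{pattern} is a tuple $v=\big((i_j,a_j)\big)_{j=1}^k$ with $i_j\in\mc B_j$ and $a_j\in\mc X$. We call $(i_j,a_j)$ its $j$-th \emph{mark} and $i_1,\ldots,i_k$ its \emph{positions}. The sequence $\mb u\triangleleft v$ is obtained from $\mb u$ by writing $a_j$ at position $i_j$, for every $j$. Let $\mc V$ be the set of all patterns. The outer codebook consists of patterns $v(m,r)$, for $m\in\mc M_n$ and $r\in[1:N]$, drawn independently and uniformly from $\mc V$.

\textbf{Encoder:} To send $m$, the encoder privately draws $r$ uniformly from $[1:N]$ and transmits $\mb x(m,r)=\mb u(m)\triangleleft v(m,r)$.

\textbf{Decoder:} Given $\mb y$, a message $m'$ \emph{passes} if both of the following hold:
\begin{enumerate}
\item $\hat I(\mb u(m');\mb y)\ge R+2\delta$.
\item For some $r'$, every $i$ with $y_i\notin\mc R(u_i(m'))$ is a position of $v(m',r')$.
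\end{enumerate}
If exactly one message passes, the decoder outputs it. Otherwise it outputs a fixed message.

\textbf{Error Events:} Fix $m$ and $J$, and write $v(m,r)=\big((i_j,a_j)\big)_j$. We generate the channel output in two steps. Given $(r,\mb Z,\mb S)$, draw
\begin{equation}
\mb Y^\circ\sim W^n(\cdot|\mb u(m),\mb S),\qquad Y_j^*\sim W(\cdot|a_j,S_{i_j}),\quad j\in[1:k],
\end{equation}
all independently. Let $\mb Y$ be $\mb Y^\circ$ with $Y_j^*$ written at position $i_j$, for every $j$. Then $\mb Y$ has the correct distribution, and it differs from $\mb Y^\circ$ in at most $n/b$ positions.

The true message always meets the second condition, with $r'=r$. For the first, condition on $\mb S=\mb s$, and let $\nu$ be the joint type of $(\mb u(m),\mb s)$. It has $X$-marginal $P_n$ and satisfies $\EE_\nu c(S)\le\Lambda$. Every limit of such types is feasible in \eqref{eq:IL}. By compactness, $I(X;Y)>R+4\delta$ under $\nu(x,s)W(y|x,s)$, uniformly in $m$ and in admissible $\mb s$. By Hoeffding's inequality, the joint type of $(\mb u(m),\mb Y^\circ)$ is within $\epsilon$ of the $(X,Y)$-marginal of this PMF in every entry, except with probability $2|\mc X||\mc Y|\exp(-2n\epsilon^2)$. For a sufficiently small constant $\epsilon>0$, this gives $\hat I(\mb u(m);\mb Y^\circ)\ge R+3\delta$. The choice of $b$ then yields
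\begin{equation}
\PP(m\text{ does not pass})\le2|\mc X||\mc Y|\exp(-2n\epsilon^2).\label{eq:true}
\end{equation}

Now let $m'\ne m$. If $m'$ meets the first condition, then $m'\in\mc L(\mb Y^\circ)$, again by the choice of $b$. Call the $j$-th mark \emph{visible} for $m'$ if $Y_j^*\notin\mc R(u_{i_j}(m'))$. If $m'$ meets the second condition, the positions of all visible marks are positions of a single pattern $v(m',r')$. So at least one of the following occurs:
\begin{itemize}
\item[$\mc E_1$:] fewer than $\gamma k$ marks are visible for $m'$;
\item[$\mc E_2$:] the transmitted pattern shares at least $\gamma k$ positions with $v(m',r')$, for some $r'$.
\end{itemize}
Let $g_{m',\mb s}(v)$ be the probability of $\mc E_1\cup\mc E_2$, taken over $Y_1^*,\ldots,Y_k^*$, when the transmitted pattern is $v$ and the state sequence is $\mb s$. The function $g_{m',\mb s}:\mc V\to[0,1]$ depends on $\mb u(m')$ and on the patterns of $m'$, but not on the patterns of $m$.

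\textbf{Approximating Distribution:} We compare the code with an ideal system in which the pattern is drawn afresh from all of $\mc V$:
\begin{equation}
Q_m(v,\mb z)=\frac1{|\mc V|}\,T^n\big(\mb z\,\big|\,\mb u(m)\triangleleft v\big).\label{eq:ideal}
\end{equation}
The next lemma, proved in Appendix \ref{app:ideal}, shows that in the ideal system no observation helps the jammer make $m'$ pass.

\begin{lemma}[Ideal Posterior]\label{lem:ideal}
For all $m$, $v$ and $\mb z$, we have $Q_m(\mb z|v)\le\lambda^kQ_m(\mb z)$. Moreover, for every $m'\ne m$, every choice of the patterns of $m'$, every admissible $\mb s$ and every $\mb z$,
\begin{equation}
\sum_{v\in\mc V}Q_m(v|\mb z)\,g_{m',\mb s}(v)\le3\exp(-\gamma k/4).\label{eq:idealbound}
\end{equation}
\end{lemma}

\textbf{Code Extraction:} Fix $m$ and condition on the patterns of all other messages. Apply the strong soft-covering lemma (Lemma \ref{lem:scl} in Appendix \ref{app:scl}) to the PMF $Q_m$, with $B=\lambda^k$, $t=2^{-k}$, and the family of all $g_{m',\mb s}$ with $m'\ne m$ and $\mb s$ admissible. Here $Nt/B\ge2^k$. After a union bound over $m$, the probability of failure is at most
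\begin{equation}
|\mc M_n|^2|\mc S|^n|\mc Z|^n\exp(-2^k),
\end{equation}
which vanishes because $k$ is linear in $n$. By \eqref{eq:idealbound}, there is thus an outer codebook for which
\begin{equation}
\frac1N\sum_{r=1}^NT^n\big(\mb z|\mb x(m,r)\big)\,g_{m',\mb s}\big(v(m,r)\big)\le7\exp(-\gamma k/4)\,Q_m(\mb z)\label{eq:good}
\end{equation}
holds for all $m\ne m'$, all $\mb z$ and all admissible $\mb s$. We fix this codebook.

\textbf{Maximal Error Probability Analysis:} For every $m$ and $J$,
\begin{align}
&\PP(\text{some }m'\ne m\text{ passes})\nonumber\\
&\stackrel{(a)}\le\sum_{\mb z,\mb s,\mb y^\circ}J(\mb s|\mb z)W^n(\mb y^\circ|\mb u(m),\mb s)\sum_{m'\in\mc L(\mb y^\circ)\setminus\{m\}}\frac1N\sum_{r=1}^NT^n\big(\mb z|\mb x(m,r)\big)g_{m',\mb s}\big(v(m,r)\big)\nonumber\\
&\stackrel{(b)}\le7(n^2+2)\exp(-\gamma k/4)\sum_{\mb z,\mb s,\mb y^\circ}Q_m(\mb z)J(\mb s|\mb z)W^n(\mb y^\circ|\mb u(m),\mb s)\nonumber\\
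&=7(n^2+2)\exp(-\gamma k/4),\label{eq:false}
\end{align}
where (a) is the union bound, together with the conditional independence of $\mb Y^\circ$ and $(Y_j^*)_j$, and (b) uses \eqref{eq:list} and \eqref{eq:good}. By \eqref{eq:true} and \eqref{eq:false}, $P_{\max}$ decays exponentially in $n$. Since $P$ and $R<I_{\mathsf L}(P)$ were arbitrary, Theorem \ref{thm:main} follows.

\section{Summary and Concluding Remarks}\label{sec:summary}

We derived a lower bound on the keyless capacity against a myopic jammer that does not weaken as the jammer's view improves. The code concedes the message-bearing inner layer to the jammer and relies on a sparse outer layer to resolve the receiver's list. The bound determines the capacity of erasure-type channels, and of additive channels with a restricted noise alphabet, under every noisy view. The converses show that this restriction is exactly what is needed among additive channels, and that sufficient myopia is necessary for bit flips, apart from the boundary case $q=p$.

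The capacity of the general myopic AVC is not determined here. In particular, we do not find its value for bit flips with $q\le p$, and Theorem \ref{thm:main} does not apply to views with zero entries.

\appendices

\section{A Strong Soft-Covering Lemma with Test Functions}\label{app:scl}

The strong soft-covering lemma of \cite{GCP} controls the ratio between the output PMF of a random codebook and the ideal output PMF, simultaneously at every output sequence. We use the same argument with each codeword weighted by a test function. Our likelihood ratios are bounded, so the truncation to a typical set used in \cite{GCP} is not needed.

\begin{lemma}[Strong Soft-Covering with Tests]\label{lem:scl}
Let $Q$ be a PMF on $\mc V\times\mc Z^n$ with $Q(\mb z)>0$ and $Q(\mb z|v)\le BQ(\mb z)$ for all $v$ and $\mb z$. Let $\mc F$ be a finite family of functions $g:\mc V\to[0,1]$, let $t>0$, and let $V(1),\ldots,V(N)$ be i.i.d.\ according to the $\mc V$-marginal of $Q$. With probability at least $1-|\mc F||\mc Z|^n\exp(-Nt/B)$,
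\begin{equation}
\frac1N\sum_{r=1}^NQ\big(\mb z|V(r)\big)g\big(V(r)\big)\le Q(\mb z)\left[2\sum_vQ(v|\mb z)g(v)+t\right]
\end{equation}
holds for all $g\in\mc F$ and all $\mb z\in\mc Z^n$.
\end{lemma}

\begin{IEEEproof}
For fixed $g$ and $\mb z$, the variables $\xi_r=Q(\mb z|V(r))g(V(r))/Q(\mb z)$ are i.i.d.\ and lie in $[0,B]$. By Bayes' rule their mean is $\sum_vQ(v|\mb z)g(v)$. Apply Lemma \ref{lem:chernoff} and the union bound.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:ideal}}\label{app:ideal}

Write $\mb u=\mb u(m)$ and $\mb u'=\mb u(m')$. By \eqref{eq:ideal}, $Q_m(v|\mb z)$ is proportional, as a function of $v$, to
\begin{equation}
\prod_{j=1}^k\frac{T(z_{i_j}|a_j)}{T(z_{i_j}|u_{i_j})},
\end{equation}
and each factor lies in $[\tau,1/\tau]$. The marks are therefore independent given $\mb z$, and the conditional PMF $\pi_j$ of the $j$-th mark satisfies
\begin{equation}
\frac1{\lambda b|\mc X|}\le\pi_j(i,a)\le\frac{\lambda}{b|\mc X|},\qquad\forall\,(i,a)\in\mc B_j\times\mc X.\label{eq:pi}
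\end{equation}
Since $|\mc V|=(b|\mc X|)^k$, we get $Q_m(\mb z|v)/Q_m(\mb z)=|\mc V|\,Q_m(v|\mb z)\le\lambda^k$, which is the first claim. For the second, we bound the probabilities of $\mc E_1$ and $\mc E_2$ when the pattern is drawn from $Q_m(\cdot|\mb z)$.

Call position $i$ \emph{open} if $s_i$ does not cover $u_i'$, and let $n_o$ be the number of open positions. At every other position, $c(s_i)\ge c_0(u_i')\ge c_1(u_i')$. Hence
\begin{equation}
n\Lambda\stackrel{(a)}\ge\sum_{i\text{ not open}}c_1(u_i')\stackrel{(b)}\ge n\sum_xP_n(x)c_1(x)-\bar c\,n_o\stackrel{(c)}\ge n(\Lambda+2\alpha\bar c)-\bar c\,n_o,
\end{equation}
where (a) is because $\mb s$ is admissible, (b) is because $\mb u'$ has type $P_n$ and $c_1\le\bar c$, and (c) holds for large $n$ by the definition of $\alpha$. So $n_o\ge2\alpha n$. Fewer than $b$ positions lie outside the segments, so at least $\alpha n$ open positions lie inside them.

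For each open $i$ there is a letter $a$ for which $W(\cdot|a,s_i)$ assigns probability at least $w$ to the complement of $\mc R(u_i')$. By \eqref{eq:pi}, the expected number of visible marks is at least
\begin{equation}
\alpha n\cdot\frac{w}{\lambda b|\mc X|}\ge2\gamma k.
\end{equation}
Different marks are visible independently. A sum of independent indicators with mean $\mu$ is at most $\mu/2$ with probability at most $\exp(-\mu/8)$. Therefore
\begin{equation}
\PP(\mc E_1)\le\exp(-\gamma k/4).\label{eq:E1}
\end{equation}

By \eqref{eq:pi}, each mark falls on a prescribed position with probability at most $\lambda/b<1$. A union bound over $r'$ and over the set of shared segments gives
\begin{equation}
\PP(\mc E_2)\le N2^k\left(\frac\lambda b\right)^{\gamma k}\stackrel{(a)}\le2(4\lambda)^k\,2^k\,(16\lambda)^{-k}=2\cdot2^{-k},\label{eq:E2}
\end{equation}
where (a) uses \eqref{eq:b}. Since $2^{-k}\le\exp(-\gamma k/4)$, adding \eqref{eq:E1} and \eqref{eq:E2} proves \eqref{eq:idealbound}.

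\section{Proof of Theorem \ref{thm:full}}\label{app:full}

Throughout this appendix and the next, the message $M$ is uniform. The following lemma applies to any view. Theorem \ref{thm:full} is the case $\hat{\mb X}=\mb Z$.

\begin{lemma}[Symmetrization from an Estimate]\label{lem:attack}
Consider an additive channel with $\mc S=\mc G$ and $C_{\mathsf{add}}>0$. There are $\eta>0$ and $R_0<C_{\mathsf{add}}$ with the following property. Suppose that $R>R_0$, and that a sequence of $(n,R)$-codes admits estimators $\hat{\mb X}=\hat{\mb X}(\mb Z)$ with $\EE d_H(\mb X,\hat{\mb X})\le\eta n$ for all large $n$. Then $\liminf_nP_{\mathsf{avg}}>0$.
\end{lemma}

\begin{IEEEproof}
Let $Q^\star$ attain the maximum in \eqref{eq:Cadd}. It is not uniform, so the cost constraint is active and $\kappa\triangleq\sum_sc(s)Q^\star(s)^2>0$. Mixing $Q^\star$ with a small amount of the uniform PMF gives a PMF $Q'$ with
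\begin{equation}
H(Q')>H(Q^\star),\qquad\EE_{Q'}c(S)<\Lambda+\frac\kappa4,\qquad\sum_sc(s)Q'(s)^2\ge\frac{3\kappa}4.\label{eq:Qprime}
\end{equation}
With $c_{\max}=\max_sc(s)$, set
\begin{equation}
\theta=\frac{\kappa}{4c_{\max}},\qquad\eta=\frac{\theta^2}4,\qquad R_0=\log|\mc G|-H(Q').
\end{equation}

\textbf{Attack:} The jammer draws $\mb D$ i.i.d.\ according to $Q'$ and forms $\tilde{\mb Y}=\hat{\mb X}+\mb D$. It then draws $(M',\mb X',\hat{\mb X}')$ from the conditional distribution of $(M,\mb X,\hat{\mb X})$ given $\tilde{\mb Y}$. The two triples are conditionally i.i.d.\ given $\tilde{\mb Y}$, so swapping them preserves the joint distribution. Define $\mb D'=\tilde{\mb Y}-\hat{\mb X}'$ and
\begin{equation}
O_i=\begin{cases}\hat X_i+s_0,&\hat X_i=\hat X_i',\\ \tilde Y_i,&\hat X_i\ne\hat X_i',\end{cases}
\end{equation}
and let
\begin{equation}
\mb S=\mb O-\hat{\mb X}+(\mb X'-\hat{\mb X}'),\qquad\mb S'=\mb O-\hat{\mb X}'+(\mb X-\hat{\mb X}).
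\end{equation}
The jammer can compute $\mb S$, and its entries are valid states because $\mc S=\mc G$. It uses $\mb S$ if this sequence is admissible, and $(s_0,\ldots,s_0)$ otherwise.

The swap fixes $\mb O$, exchanges $\mb S$ with $\mb S'$, and fixes $\mb X+\mb S=\mb X'+\mb S'$. Let $\mc A$ be the event that $M\ne M'$ and that both $\mb S$ and $\mb S'$ are admissible. This event is invariant under the swap, and on it $\mb Y=\mb X+\mb S$. The events $\mc A\cap\{\phi_n(\mb Y)=M\}$ and $\mc A\cap\{\phi_n(\mb Y)=M'\}$ are thus disjoint and equally likely, so
\begin{equation}
P_{\mathsf{avg}}\ge\tfrac12\PP(\mc A).\label{eq:half}
\end{equation}

\textbf{Cost Analysis:} Note that $\hat X_i=\hat X_i'$ if and only if $D_i=D_i'$. Let $\Gamma=\sum_{i:D_i=D_i'}c(D_i)$. Then
\begin{equation}
\sum_ic(S_i)\le\sum_ic(D_i)-\Gamma+c_{\max}\,d_H(\mb X',\hat{\mb X}'),\label{eq:cost}
\end{equation}
and the swapped inequality holds for $\mb S'$ with the same $\Gamma$. By conditional independence, Jensen's inequality and \eqref{eq:Qprime},
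\begin{equation}
\EE\Gamma=\sum_{i=1}^n\sum_sc(s)\,\EE\Big[\PP(D_i=s|\tilde{\mb Y})^2\Big]\ge\frac{3n\kappa}4.
\end{equation}
Since $\Gamma\le nc_{\max}$, it follows that $\PP(\Gamma\ge n\kappa/2)\ge\theta$. By Markov's inequality, each of $d_H(\mb X,\hat{\mb X})$ and $d_H(\mb X',\hat{\mb X}')$ exceeds $n\theta$ with probability at most $\theta/4$. Each of $\mb D$ and $\mb D'$ is an i.i.d.\ $Q'$ sequence, so its total cost exceeds $n(\Lambda+\kappa/4)$ with probability $o(1)$. By \eqref{eq:cost}, $\mb S$ and $\mb S'$ are both admissible with probability at least $\theta/2-o(1)$.

\textbf{Distinct Messages:} Fix $\epsilon\in(0,R-R_0)$, and call $\mb D$ typical if its probability is at most $2^{-n(H(Q')-\epsilon)}$. For all $m$ and $\tilde{\mb y}$, the probability that $\tilde{\mb Y}=\tilde{\mb y}$ and $\mb D$ is typical, given $M=m$, obeys the same bound. As $M'$ is generated from $\tilde{\mb Y}$ alone,
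\begin{equation}
\PP(M'=M)\le\PP(\mb D\text{ is not typical})+\frac{|\mc G|^n\,2^{-n(H(Q')-\epsilon)}}{|\mc M_n|}\longrightarrow0.
\end{equation}
Thus $\PP(\mc A)\ge\theta/2-o(1)$, and \eqref{eq:half} gives $\liminf_nP_{\mathsf{avg}}\ge\theta/4$.
\end{IEEEproof}

\section{Proof of Theorem \ref{thm:flip}}\label{app:flip}

Consider $(n,R)$-codes with $P_{\mathsf{avg}}\to0$. We show that if $R$ is close to $1-h(p)$, the jammer can estimate $\mb X$ accurately enough for Lemma \ref{lem:attack} to apply.

\textbf{Entropy of the Encoder:} For $p'<p$, i.i.d.\ flips with probability $p'$ are admissible with probability tending to $1$. So the codes are reliable over a BSC$(p')$, whose output we denote by $\mb Y'$. By Fano's inequality,
\begin{equation}
H(M|\mb Y')=o(n).\label{eq:fano}
\end{equation}
Consequently,
\begin{equation}
n\,h\Big(p'*h^{-1}\big(H(\mb X|M)/n\big)\Big)\stackrel{(a)}\le H(\mb Y'|M)=H(\mb Y')-I(M;\mb Y')\stackrel{(b)}\le n(1-R)+o(n),
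\end{equation}
where (a) is the conditional vector form of Mrs.\ Gerber's lemma \cite{WZ} and (b) uses \eqref{eq:fano}. Let $\sigma=\limsup_nH(\mb X|M)/n$. Letting $n\to\infty$ and then $p'\uparrow p$ gives
\begin{equation}
h\big(p*h^{-1}(\sigma)\big)\le1-R.\label{eq:sigma}
\end{equation}
Since $p<\frac12$, the left side is strictly increasing in $\sigma$ and equals $h(p)$ at $\sigma=0$. So $R\le1-h(p)$, and \eqref{eq:sigma} bounds $\sigma$ by a quantity that tends to $0$ as $R\uparrow1-h(p)$.

\textbf{Estimating the Codeword:} Let $\omega=(p-q)/(1-2q)\in(0,1)$. Let $\mc I\subseteq[1:n]$ contain each index with probability $\omega$, independently of everything else. Replacing the entries $Z_i$, $i\in\mc I$, by fair coin flips turns $\mb Z$ into the output of a BSC with crossover probability $(p+q)/2<p$. By \eqref{eq:fano} and data processing,
\begin{equation}
H(\mb X|\mb Z_{\mc I^c},\mc I)\le H(M|\mb Z_{\mc I^c},\mc I)+H(\mb X|M)\le n\sigma+o(n).\label{eq:upper}
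\end{equation}
Let $\hat X_i$ be the maximum a posteriori estimate of $X_i$ from $Z^{n\setminus i}$, and let $\Pi_i\le\frac12$ be its conditional error probability given $Z^{n\setminus i}$. Then
\begin{align}
H(\mb X|\mb Z_{\mc I^c},\mc I)&\ge I(\mb X;\mb Z_{\mc I}|\mb Z_{\mc I^c},\mc I)\nonumber\\
&\stackrel{(a)}\ge\omega\sum_{i=1}^n\Big[H(Z_i|Z^{n\setminus i})-h(q)\Big]\nonumber\\
&\stackrel{(b)}=\omega\sum_{i=1}^n\EE\big[h(\Pi_i*q)-h(q)\big]\nonumber\\
&\stackrel{(c)}\ge2\omega\big(1-h(q)\big)\,\EE d_H(\mb X,\hat{\mb X}),\label{eq:lower}
\end{align}
where:\\
(a) applies the chain rule for each value of $\mc I$ and uses that conditioning cannot increase entropy;\\
(b) is because the noise of the view at time $i$ is independent of $(X_i,Z^{n\setminus i})$;\\
(c) is because $\pi\mapsto h(\pi*q)-h(q)$ is concave on $[0,\frac12]$, with endpoint values $0$ and $1-h(q)$.

Take $\eta$ and $R_0$ from Lemma \ref{lem:attack}. By \eqref{eq:sigma}, there is $R_1\in\big(R_0,1-h(p)\big)$, depending only on $p$ and $q$, such that $R>R_1$ implies $\sigma<2\omega\big(1-h(q)\big)\eta$. For such $R$, \eqref{eq:upper} and \eqref{eq:lower} give $\EE d_H(\mb X,\hat{\mb X})\le\eta n$ for all large $n$. Lemma \ref{lem:attack} then contradicts $P_{\mathsf{avg}}\to0$. Hence $C(T)\le R_1<1-h(p)$.

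\end{document}
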